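\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newtheorem*{Di}{Discussion}

\DeclareMathOperator{\supp}{supp}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^+}
\newcommand{\squ}{\mathbin{\square}}
\newcommand{\Linf}{L_0^\infty(H)^\perp}
\newcommand{\LA}{M_0(H)''_{\;LA}}

\begin{document}
\title[centres for hypergroup algebras]{Topological centres\\[2mm]
for Ch\'ebli--Trim\`eche hypergroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Losert determined the topological centres of $L^1(H)''$ and $M(H)''$ for a
Ch\'ebli--Trim\`eche hypergroup $H$ and showed that $M(H)$ is never strongly
Arens irregular. We give a short proof of these results. Slowly oscillating
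functions replace the comparison with convolution on $\R$, and an elementary
mean value formula replaces the estimates for the product kernels.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
For a Banach algebra $(M,\star)$, the \emph{first Arens product} $\squ$ on
$M''$ and the action $\odot$ of $M''$ on $M'$ are given by
\[
\langle h\cdot\mu,\nu\rangle=\langle h,\mu\star\nu\rangle,\quad
\langle\fr n\odot h,\mu\rangle=\langle\fr n,h\cdot\mu\rangle,\quad
\langle\fr m\squ\fr n,h\rangle=\langle\fr m,\fr n\odot h\rangle,
\]
where $\mu,\nu\in M$, $h\in M'$, $\fr m,\fr n\in M''$. This product is
w*-continuous in its left factor. Those $\fr m$ for which
$\fr n\mapsto\fr m\squ\fr n$ is w*-continuous as well form the
\emph{topological centre} $Z_t(M'')$. Our algebras will be commutative. Then
$Z_t(M'')$ is the algebraic centre of $M''$, a norm closed subalgebra
containing $M$, and \emph{strong Arens irregularity} means that it equals $M$
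(see \cite{Da}).

For a locally compact group $G$, both $L^1(G)$ and $M(G)$ are strongly Arens
irregular (\cite{LL}, \cite{LN}). Losert \cite{Lo} found that this breaks down
for \emph{Ch\'ebli--Trim\`eche hypergroups}. These are convolution structures
on $H=\Rp=[0,\infty[$ (the definition is in the Appendix), among them the
double coset spaces of the Euclidean motion groups and of the non-compact
semisimple groups of rank one. His main theorems are
\begin{align*}
Z_t(L^1(H)'')&=L^1(H)\oplus Z^\infty(H),\\
Z_t(M(H)'')&=M(H)\oplus Z^\infty(H)\oplus\LA\,,
\end{align*}
together with $\LA\ne\{0\}$ (\cite{Lo}\,Th.\,1, Th.\,2, Prop.\,3; the summands
are defined in Section\,1). We prove all three statements, as Theorems\,1, 2
and Proposition\,2 below. The separate question of when $Z^\infty(H)$ vanishes
(\cite{Lo}\,Cor.\,1,\,2) is not taken up.

The proof in \cite{Lo} transfers products at infinity to $L^1(\R)''$ and
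applies Neufang's factorization theorem \cite{N} there. Its analytic basis
consists of the Riemann function estimates of Braaksma and de Snoo \cite{BS},
adapted to further hyperbolic operators, Stein's spherical maximal theorem
\cite{SW}, and asymptotics of eigenfunctions. The preprint \cite{HS} pursues
the asymptotic method under weaker regularity assumptions. None of these tools
is needed here. Theorem\,1 will use only the supports of the products and
continuity of translation in $L^1$. Theorem\,2 uses in addition that
$\delta_x\star\delta_y$ is absolutely continuous for $x,y>0$. This fact, which
goes back at least to \cite{BS}, and the continuity properties needed for
Proposition\,2 are derived in Section\,2 from a single identity.

Several ideas are borrowed. The space $L_0^\infty$ is that of Lau and Pym
\cite{LP}. From \cite{Lo} we keep the combination of the Grothendieck property
with Cohen factorization. In Theorem\,2 we also keep from \cite{Lo} the
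alternating test function and the plan of obtaining the component in
$Z^\infty(H)$ as a limit along an approximate identity, after passing to
continuous test functions. Slowly oscillating functions were applied to
topological centres in the group case by Filali and Salmi \cite{FS}. Our mean
value formula starts from the classical integral equation behind positivity
of the convolution (\cite{Z}, \cite{BH}\,3.5.34).

\medskip\noindent
{\bf Some basics.} \ For a closed subspace $N$ of $M$ we regard $N''$ as the
w*-closure of $N$ in $M''$. It is an ideal when $N$ is one. Two classical
theorems will be quoted. By \emph{Grothendieck's theorem} \cite{Gr}, a
w*-convergent sequence in the dual of $L^\infty$ converges weakly. By the
\emph{Cohen--Hewitt theorem} (\cite{HR}\,(32.22)), if $X$ is a Banach module
over a Banach algebra $N$ with a bounded approximate identity $(u_k)$, and
$u_kx\to x$ for all $x\in X$, then every element of $X$ is a product $ux$
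with $u\in N$, $x\in X$.

\section{Main results}
Let $H$ be a Ch\'ebli--Trim\`eche hypergroup with Sturm--Liouville function
$A$. We follow the notation of \cite{Lo}. Thus $\lambda$ is Lebesgue measure,
$L^1(H)=L^1(\Rp,\lambda)$ is the space of absolutely continuous measures in
$M(H)$, and $M_0(H)=\{\mu\in M(H):\mu(\{0\})=0\}$. Bounded Borel functions
act on $M(H)$ by integration, $c_B$ is the indicator function of $B$, and
$T_xf(y)=\langle\delta_x\star\delta_y,f\rangle$. The product of measures is
$\mu\star\nu=\iint\delta_x\star\delta_y\,d\mu(x)\,d\nu(y)$. We use the
following standard facts (\cite{BH}, Sections\,1.3, 1.4, 3.4, 3.5).
\begin{itemize}
\item[(H1)] $M(H)$ is commutative with identity $\delta_0$, and
$\delta_x\star\delta_y$ is a probability measure carried by
$[\,|x-y|,x+y\,]$.
\item[(H2)] $\lambda_A=A\lambda$ is a Haar measure. For $w\in L^1(\lambda_A)$
one has $\delta_x\star(w\lambda_A)=(T_xw)\lambda_A$, and $x\mapsto T_xw$ is
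norm continuous from $H$ to $L^1(\lambda_A)$.
\end{itemize}
In particular, $x\mapsto\delta_x\star u$ is norm continuous for $u\in L^1(H)$,
and $L^1(H)$ is an ideal in $M(H)$.

\begin{Pro}
Let $H$ be a Ch\'ebli--Trim\`eche hypergroup.
\begin{itemize}
\item[(a)] $\delta_x\star\delta_y\in L^1(H)$ for $x,y>0$.
\item[(b)] $\delta_x\star\delta_y$ depends norm continuously on $x,y>0$. The
mappings $y\mapsto\delta_x\star\delta_y$ with $x\ge2$ are equicontinuous on
$[1,2]$.
\end{itemize}
\end{Pro}
\noindent This is proved in Section\,2. Part (a) enters through the next
statement, and part (b) is used only for Proposition\,2.

\begin{Cor}[\bf to Proposition\,1]
$M_0(H)''\squ M_0(H)''\subseteq L^1(H)''$.
\end{Cor}
\begin{proof}
By (a), $\mu\star\nu$ vanishes on Lebesgue null sets for $\mu,\nu\in M_0(H)$.
Take w*-limits, first in $\nu$ and then in $\mu$.
\end{proof}

\begin{Di}
($\alpha$) Let $L_0^\infty(H)$ consist of the $f\in L^\infty(H)$ with
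$\|fc_{[b,\infty[}\|_\infty\to0$ as $b\to\infty$. Its annihilator
$\Linf\subseteq L^1(H)''$ meets $L^1(H)$ only in $0$. As in \cite{Lo}, put
\begin{multline*}
Z^\infty(H)=\{\,\fr m\in L^1(H)\squ\Linf:\\
\fr m\squ\Linf=\{0\},\ \ \fr m\odot L^\infty(H)\subseteq C_0(H)\,\}.
\end{multline*}

($\beta$) For $u\in L^1(H)$ and $f\in L^\infty(H)$ we identify $u\odot f$ with
the bounded continuous function $x\mapsto\langle\delta_x\star u,f\rangle$.
Then
\begin{equation}\label{act}
\langle u\squ\fr n,f\rangle=\langle\fr n\squ u,f\rangle
=\langle\fr n,u\odot f\rangle
\end{equation}
holds for $\fr n\in M(H)$, and so by w*-continuity for $\fr n\in M(H)''$.

($\gamma$) For $k\ge1$ let $u_k$ be normalized Lebesgue measure on
$I_k=[4^{-k},2\cdot4^{-k}]$. By (H2), $(u_k)$ is an approximate identity for
$L^1(H)$. Hence each of its w*-accumulation points $\fr e$ satisfies
$\fr n\squ\fr e=\fr n$ for $\fr n\in L^1(H)$, and then for
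$\fr n\in L^1(H)''$. It follows that $\fr m\squ u_k\to\fr m$ (w*) whenever
$\fr m\in Z_t(L^1(H)'')$.
\end{Di}

\begin{Lem}
Let $\fr m\in M(H)''$, and let $\pi(\fr m)\in M(H)$ be its restriction to
$C_0(H)$.
\begin{itemize}
\item[(a)] $u\squ\fr m-u\star\pi(\fr m)\in\Linf$ for all $u\in L^1(H)$.
\item[(b)] Let $X$ be the norm closure of $L^1(H)\squ\fr m$. If
$\fr m\squ u_k\to\fr z$ {\rm(w*)}, then $\fr z\in X=L^1(H)\squ X$.
\end{itemize}
\end{Lem}
\begin{proof}
If $u$ and $f$ have compact support, so has $u\odot f$, by (H1). By density,
$L^1(H)\odot L_0^\infty(H)\subseteq C_0(H)$, and \eqref{act} gives (a). In (b)
the sequence lies in $X\subseteq L^\infty(H)'$ and converges weakly by
Grothendieck's theorem, so $\fr z\in X$. The Cohen--Hewitt theorem gives
$X=L^1(H)\squ X$.
\end{proof}

The next lemma is the main step.

\begin{Lem}
$Z_t(L^1(H)'')\cap\Linf\subseteq Z^\infty(H)$.
\end{Lem}
\begin{proof}
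Let $\fr m$ belong to the left side. By Discussion\,($\gamma$) and Lemma\,1,
where now $\pi(\fr m)=0$, we have $\fr m=u\squ\fr m'$ with $u\in L^1(H)$ and
$\fr m'\in\Linf$. Fix $f\in L^\infty(H)$. The function
$g=\fr m\odot f=u\odot(\fr m'\odot f)$ is continuous. It suffices to show that
it vanishes at infinity, since then also
$\langle\fr m\squ\fr n,f\rangle=\langle\fr n\squ\fr m,f\rangle
=\langle\fr n,g\rangle=0$ for $\fr n\in\Linf$.

Let $h\in C_b(H)$ be \emph{slowly oscillating}, that is,
$\sup_{|t-x|\le b}|h(t)-h(x)|\to0$ as $x\to\infty$, for every $b$. For
$\fr n\in L^1(H)''$ define $h\fr n$ by
$\langle h\fr n,f'\rangle=\langle\fr n,hf'\rangle$. If $v\in L^1(H)$ is carried
by $[0,b]$, then $\delta_x\star v$ is carried by $[x-b,x+b]$, and therefore
\[
v\odot(hf)-h\,(v\odot f)\in C_0(H).
\]
By density this holds for all $v\in L^1(H)$. Apply $\fr n\in\Linf$, use
\eqref{act}, and take w*-limits in $v$. We get
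\begin{equation}\label{slow}
\langle\fr p\squ\fr n,hf\rangle=\langle\fr p\squ(h\fr n),f\rangle
\qquad(\fr p\in L^1(H)'',\ \fr n\in\Linf).
\end{equation}
Using centrality of $\fr m$ and \eqref{slow} twice each, we can move $h$ from
$\fr n$ to $\fr m$:
\begin{align*}
\langle\fr n,hg\rangle=\langle(h\fr n)\squ\fr m,f\rangle
&=\langle\fr m\squ(h\fr n),f\rangle=\langle\fr m\squ\fr n,hf\rangle\\
&=\langle\fr n\squ\fr m,hf\rangle=\langle\fr n\squ(h\fr m),f\rangle.
\end{align*}
The supremum of $|\langle\fr n,hg\rangle|$ over the unit ball of $\Linf$ is
the distance from $hg$ to $L_0^\infty(H)$. Thus
\begin{equation}\label{bound}
\limsup_{x\to\infty}|h(x)g(x)|\le\|h\fr m\|\,\|f\|_\infty\,.
\end{equation}

Put $d=\limsup_{x\to\infty}|g(x)|$ and choose $x_k\ge1$ with $x_{k+1}\ge4x_k$
and $|g(x_k)|\to d$. The tent functions
$\tau_k(t)=\max(0,1-2|t-x_k|/x_k)$ have disjoint supports, and their slopes
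tend to $0$. So for any $N$, the $N$ functions
$h_j=\sum_{k\equiv j\bmod N}\tau_k$ are slowly oscillating, and \eqref{bound}
gives $d\le\|h_j\fr m\|\,\|f\|_\infty$ for each $j$. On the other hand
$\sum_j\|h_j\fr m\|\le\|\fr m\|$, because $\|\sum_jh_jf_j\|_\infty\le1$
whenever all $\|f_j\|_\infty\le1$. Hence $Nd\le\|\fr m\|\,\|f\|_\infty$ for
all $N$, and $d=0$.
\end{proof}

\begin{Thm}[Losert]
For every Ch\'ebli--Trim\`eche hypergroup $H$,
\[ Z_t(L^1(H)'')=L^1(H)\oplus Z^\infty(H). \]
Moreover, $Z^\infty(H)\subseteq Z_t(M(H)'')$.
\end{Thm}
\begin{proof}
Let $\fr m\in Z^\infty(H)$. By definition,
$\fr m\squ\fr n=0=\fr n\squ\fr m$ for $\fr n\in\Linf$. So $\fr m$ commutes with
$L^1(H)+\Linf$, and by Lemma\,1(a) with $u_k\squ\fr n$ for every
$\fr n\in M(H)''$. As $u_k$ is central, this says that
$u_k\squ\fr m\in Z_t(M(H)'')$. Since $\fr m\in L^1(H)\squ\Linf$, we have
$u_k\squ\fr m\to\fr m$ in norm. Thus $\fr m$ is central in $M(H)''$, hence in
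$L^1(H)''$. Lemma\,1(a) also shows that $\fr m\in\Linf$, so the sum is direct.

Conversely, let $\fr m\in Z_t(L^1(H)'')$. Discussion\,($\gamma$) and
Lemma\,1(b) give $\fr m\in L^1(H)\squ L^1(H)''$. By Lemma\,1(a) there is
$v\in L^1(H)$ with $\fr m-v\in\Linf$, and $\fr m-v\in Z^\infty(H)$ by Lemma\,2.
\end{proof}

For the measure algebra one more summand appears, the left annihilator
\[ \LA=\{\,\fr r\in M_0(H)'':\ \fr r\squ M_0(H)''=\{0\}\,\}. \]

\begin{Pro}[Losert]
$\LA\neq\{0\}$ for every Ch\'ebli--Trim\`eche hypergroup $H$.
\end{Pro}
\begin{proof}
Put $J=[1,2]$. Fix $\varepsilon>0$ and a finite set $\Phi$ of bounded Borel
functions on $H$. By Proposition\,1(b), the set
$\mathcal K=\{(T_xf)|_J:x>0,\ f\in\Phi\}$ lies in $C(J)$. It is relatively
compact in $L^1(J)$. For the part $x\ge2$ this follows from
Proposition\,1(b) and the Arzel\`a--Ascoli theorem. For $x\le2$ we may replace
$f$ by $fc_{[0,4]}$ and use (H2).

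We construct a singular Riesz product which is close to $\lambda|_J$ on
$\mathcal K$. Write $q(\mu)=\sup_{g\in\mathcal K}|\langle\mu,g\rangle|$, and
let $r_j$ be the Rademacher functions on $J$. For $v\in L^\infty(J)$ the
bounded sequence $(r_jv)$ tends to $0$ in $\sigma(L^\infty,L^1)$, so
$q(r_jv)\to0$ by compactness. Starting with $v_0=c_J$, we can therefore choose
$j_1<j_2<\dots$ such that
\[ v_n=(1+r_{j_n})\,v_{n-1}\quad\text{satisfies}\quad
q(v_n-v_{n-1})\le2^{-n}\varepsilon. \]
The $v_n$ are probability densities, with decreasing compact supports of
measure $2^{-n}$. Hence a $\sigma(M(J),C(J))$-accumulation point $\mu$ of
$(v_n)$ is a singular probability measure. Since $\mathcal K\subseteq C(J)$,
the measure $\theta=\mu-v_0$ satisfies $q(\theta)\le\varepsilon$. For
$f\in\Phi$ and $\nu\in M_0(H)$ this gives
\[ |\langle\theta\star\nu,f\rangle|
=\Bigl|\int\langle\theta,T_xf\rangle\,d\nu(x)\Bigr|\le\varepsilon\|\nu\|, \]
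and so $|\langle\theta\squ\fr n,f\rangle|\le\varepsilon\|\fr n\|$ for
$\fr n\in M_0(H)''$.

As $\Phi$ increases and $\varepsilon\to0$, the measures $\theta$ form a
bounded net. Let $\fr r\in M_0(H)''$ be a w*-accumulation point. For
$\fr n\in M_0(H)''$ the product $\fr r\squ\fr n$ vanishes on all bounded Borel
functions. It lies in $L^1(H)''$ by the Corollary, so it is $0$. Finally, the
functional assigning to a measure the total mass of its singular part is $1$
at every $\theta$. Hence $\fr r\ne0$.
\end{proof}

\begin{Thm}[Losert]
For every Ch\'ebli--Trim\`eche hypergroup $H$,
\[ Z_t(M(H)'')=M(H)\oplus Z^\infty(H)\oplus\LA\,. \]
In particular, $M(H)$ is not strongly Arens irregular.
\end{Thm}
\begin{proof}
If $\fr r\in\LA$, then $\nu\squ\fr r=\fr r\squ\nu=0$ for $\nu\in M_0(H)$, so
$M_0(H)''\squ\fr r=\{0\}$. As $M(H)''=\mathbb C\delta_0\oplus M_0(H)''$, the
element $\fr r$ is central. With Theorem\,1, all three summands are central.
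Suppose that $\mu+\fr z+\fr r=0$, with terms from the respective summands.
Then $\mu\star u_k=-\fr z\squ u_k$ lies in $L^1(H)\cap\Linf=\{0\}$. Since
$\fr z\squ u_k\to\fr z$ in norm and $\mu\star u_k\to\mu$ on $C_0(H)$, all terms
vanish. So the sum is direct.

Now let $\fr m\in Z_t(M(H)'')$. Subtracting a measure, we may assume
$\pi(\fr m)=0$, so that $L^1(H)\squ\fr m\subseteq\Linf$ by Lemma\,1(a). Write
$\fr m=c\,\delta_0+\fr m_0$ with $\fr m_0\in M_0(H)''$. Then $\fr m_0$ is
central too.

($\alpha$) Let $g$ be a bounded function on $H$, continuous on $]0,\infty[$\,.
By (H1), $u_k\odot g\to g$ pointwise on $]0,\infty[$\,. For every
w*-accumulation point $\fr e$ of $(u_k)$, dominated convergence gives
$\langle\nu\squ\fr e,g\rangle=\langle\nu,g\rangle$ for $\nu\in M_0(H)$, and
hence $\langle\fr m_0\squ\fr e,g\rangle=\langle\fr m_0,g\rangle$. Since
$\fr m_0$ is in the topological centre, it follows that
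\begin{equation}\label{lim}
\lim_{k\to\infty}\langle\fr m_0\squ u_k,g\rangle=\langle\fr m_0,g\rangle.
\end{equation}
Choose such a $g$ with $g=(-1)^k$ on $I_k$ and $g=0$ on $[1,\infty[$\,. Then
$0=\langle\fr m\squ u_k,g\rangle=(-1)^kc+\langle\fr m_0\squ u_k,g\rangle$.
By \eqref{lim}, $c=0$ and $\fr m=\fr m_0$.

($\beta$) Let $f\in L^\infty(H)$. By the theorems of Lusin and Tietze there is
$g\in C_b(H)$ with $\lambda_A(\{f\ne g\})<1$, so $f-g\in L^1(\lambda_A)$. We
have $u_k\le C_k\lambda_A$ for some constant $C_k$, and then
$\delta_x\star u_k\le C_k\lambda_A$ by (H2). With (H1) we obtain
\[ |u_k\odot(f-g)\,(x)|\le C_k\int_{x-1}^\infty|f-g|\,d\lambda_A\to0
\qquad(x\to\infty). \]
As $\fr m$ vanishes on $C_0(H)$, \eqref{act} gives
$\langle\fr m\squ u_k,f\rangle=\langle\fr m\squ u_k,g\rangle$ for all $k$, and
this converges by \eqref{lim}. Thus $(\fr m\squ u_k)$ has a w*-limit
$\fr z\in L^1(H)''$.

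($\gamma$) By Lemma\,1(b), $\fr z$ is in the norm closure of
$L^1(H)\squ\fr m$. So it is central and lies in $\Linf$, and
$\fr z\in Z^\infty(H)$ by Lemma\,2. The central element
$\fr r=\fr m-\fr z\in M_0(H)''$ satisfies $\fr r\squ\fr e=\fr z-\fr z=0$. For
$\fr n\in M_0(H)''$ we have $\fr n\squ\fr r\in L^1(H)''$ by the Corollary,
whence
\[ \fr r\squ\fr n=\fr n\squ\fr r=\fr n\squ\fr r\squ\fr e=0. \]
Thus $\fr m=\fr z+\fr r\in Z^\infty(H)\oplus\LA$. The last assertion of the
theorem follows from Proposition\,2.
\end{proof}

\section{A mean value formula for the product}
For $a<b$ put $\Delta=\{(r,s):a\le r<s\le b\}$. Subscripts $1,2$ denote
partial derivatives. By a \emph{weight} we mean a $C^1$-function $W>0$ on
$\Delta$ with $W_1\le0\le W_2$ which tends to $0$ uniformly as $s-r\to0$. With
$V=\sqrt W$, its \emph{kernel} is
\[
\kappa(r,s)=-\frac1{2V(a,b)}\left(\frac{V_2(a,s)}{W(a,s)}\,W_1(r,s)
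+\frac{V_1(r,b)}{W(r,b)}\,W_2(r,s)\right)
\]
on $\Delta$, extended by $0$ to $\R^2$.

\begin{Lem}
$\kappa$ is a probability density. If $U\in C^2(\Delta)$ is bounded, has
bounded gradient and satisfies $(WU_1)_2+(WU_2)_1=0$, then
\[ U(a,b)=\iint_\Delta\kappa\,U\,dr\,ds. \]
\end{Lem}
\begin{proof}
Both terms of $\kappa$ are non-negative. Each has integral $\frac12$, as one
sees by integrating the first over $r$ and then $s$, and the second in the
opposite order. Put
\[ P(r,s)=\int_r^s(W_2U)(r,t)\,dt,\qquad Q(r,s)=-\int_r^s(W_1U)(t,s)\,dt. \]
Then $|P|,|Q|\le W\sup|U|$, so $P/V$ and $Q/V$ tend to $0$ at the diagonal.
The form $WU_2\,ds-WU_1\,dr$ is closed, and its coefficients tend to $0$
uniformly at the diagonal. By Green's theorem,
\[ \int_r^s(WU_2)(r,t)\,dt=\int_r^s(WU_1)(t,s)\,dt. \]
Integration by parts turns this into $2WU=P+Q$, which is the classical
integral equation mentioned in the Introduction. Combining it with
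$P_2=W_2U$ and $Q_1=W_1U$, we find
\[ (P/V)_2=V_2\,Q/W,\qquad (Q/V)_1=V_1\,P/W. \]
Integrate the first relation along $r=a$ and the second along $s=b$. This
gives
\[ 2(VU)(a,b)=\frac{P+Q}V(a,b)
=\int_a^b\frac{V_2\,Q}W(a,s)\,ds-\int_a^b\frac{V_1\,P}W(r,b)\,dr, \]
and it remains to insert the definitions of $P$ and $Q$.
\end{proof}

\begin{proof}[\bf Proof of Proposition 1]
By commutativity we may assume $0<y\le x$. Take $a=-y$, $b=y$, and for
$(r,s)\in\Delta$ put
\[ \xi=x+\frac{r+s}2,\qquad\eta=\frac{s-r}2,\qquad
W^x(r,s)=\frac{A(\xi)A(\eta)}{A(x)}\,. \]
Then $0<\eta\le\xi$, and with $p=A'/A$,
\begin{equation}\label{der}
2W^x_1=\bigl(p(\xi)-p(\eta)\bigr)W^x,\qquad
2W^x_2=\bigl(p(\xi)+p(\eta)\bigr)W^x.
\end{equation}
Since $p\ge0$ is decreasing and $A(0)=0$, the function $W^x$ is a weight. Let
$\kappa_{xy}$ be its kernel. For $f$ and $F$ as in (H3) of the Appendix,
$U(r,s)=F(\xi,\eta)$ satisfies
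\[ (W^xU_1)_2+(W^xU_2)_1
=\tfrac12W^x\bigl(F_{11}+p(\xi)F_1-F_{22}-p(\eta)F_2\bigr)=0. \]
These $f$ are dense in $C_0(H)$, so Lemma\,3 yields the identity of measures
\begin{equation}\label{mean}
\delta_x\star\delta_y
=\iint\kappa_{xy}(r,s)\;\delta_\xi\star\delta_\eta\;dr\,ds.
\end{equation}

{\bf(a)} Let $B$ be a Borel set with $\lambda(B)=0$. By (H2), for each $\eta$
we have $(\delta_\xi\star\delta_\eta)(B)=T_\eta c_B(\xi)=0$ for almost all
$\xi$. By Fubini's theorem this holds for almost all $(r,s)$, and
\eqref{mean} gives $(\delta_x\star\delta_y)(B)=0$.

{\bf(b)} Let $2\rho=\lim_{t\to\infty}p(t)$. We admit $x=\infty$ by using the
weight $W^\infty(r,s)=e^{\rho(r+s)}A(\eta)$, with kernel $\kappa_{\infty y}$.
From $A(\xi)/A(x)=\exp\int_x^\xi p$ and \eqref{der} we see that
$W^x,W^x_1,W^x_2$ are jointly continuous in $(x,r,s)$, also at $x=\infty$.
Hence $(x_n,y_n)\to(x,y)$ implies $\kappa_{x_ny_n}\to\kappa_{xy}$ pointwise off
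the boundary of $\Delta$. Probability densities that converge almost
everywhere to a probability density converge in $L^1$ (Scheff\'e's lemma).
So $(x,y)\mapsto\kappa_{xy}\in L^1(\R^2)$ is continuous for $0<y<\infty$,
$y\le x\le\infty$.

In the variables $(r+x,s+x)$, the measure $\delta_\xi\star\delta_\eta$ in
\eqref{mean} does not depend on $x,y$. Therefore
\[ \|\delta_x\star\delta_y-\delta_{x'}\star\delta_{y'}\|\le
\iint|\kappa_{xy}(r-x,s-x)-\kappa_{x'y'}(r-x',s-x')|\,dr\,ds. \]
Translation is continuous in $L^1(\R^2)$, so norm continuity follows. For
$x=x'$ the right side is $\|\kappa_{xy}-\kappa_{xy'}\|_1$. Uniform continuity
on the compact set $[2,\infty]\times[1,2]$ now gives the equicontinuity.
\end{proof}

\section*{Appendix: The conditions on the Sturm--Liouville function}
We use the definition of \cite{BH}\,3.5, as does \cite{Lo}. The function $A$
is continuous and increasing on $\Rp$, with $A(0)=0$. On $]0,\infty[$ it is
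positive and $C^1$, and $p=A'/A$ is decreasing. The hypergroup is tied to $A$
by the following defining property.
\begin{itemize}
\item[(H3)] If $f$ is the restriction to $\Rp$ of an even function in
$C_c^\infty(\R)$, then $F(x,y)=\langle\delta_x\star\delta_y,f\rangle$ is $C^2$
on $\Rp\times\Rp$ and
\[ F_{11}+p(x)F_1=F_{22}+p(y)F_2\qquad(x,y>0). \]
\end{itemize}
The definition also requires that $A$ be unbounded and that
$A(x)=x^{\alpha_0}a(x)$ near $0$, where $\alpha_0>0$ and $a$ is smooth, even
and positive. These two conditions play no part in our arguments beyond the
existence of the hypergroup with (H1)--(H3). The additional assumption of
\cite{Lo} that $A$ is $C^2$ on $]0,\infty[$ is not needed.

\end{document}
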